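\documentclass[a4paper,UKenglish]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\title{Tight Bounds on Strategy Synthesis for Global Window PCTL}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Logic and verification}
\keywords{Markov decision processes, PCTL, synthesis, undecidability}

\newcommand{\MDP}{\mathcal M}
\newcommand{\CM}{\mathcal C}
\newcommand{\Sys}{\mathcal S}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\AG}{\operatorname{AG}}
\newcommand{\XX}{\operatorname{X}}
\newcommand{\UU}{\operatorname{U}}
\newcommand{\WW}{\operatorname{W}}
\newcommand{\FF}{\operatorname{F}}
\newcommand{\OO}{\operatorname{O}}
\newcommand{\Good}{\mathsf{Good}}
\newcommand{\Opt}{\mathsf{Opt}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\last}{\mathsf{last}}
\newcommand{\sinit}{s_{\mathsf{init}}}
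\newcommand{\lstart}{\mathsf{start}}
\newcommand{\lexit}{\mathsf{exit}}
\newcommand{\linit}{\mathsf{init}}
\newcommand{\ltest}{\mathsf{test}}
\newcommand{\lmul}{\mathsf{mul}}
\newcommand{\PTIME}{\mathsf{PTIME}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\EXP}{\mathsf{EXPTIME}}
\newcommand{\RE}{\mathsf{RE}}
\newcommand{\coRE}{\mathsf{coRE}}
\newcommand{\ER}{\exists\mathbb R}

\begin{document}
\maketitle

\begin{abstract}
A global window formula requires a probabilistic property of bounded horizon to hold after every history of a Markov decision process. Bordais, Busatto-Gaston, Guha and Raskin placed the synthesis of deterministic strategies for these formulae between $\EXP$ and $2\EXP$. They proved the general problem undecidable, using formulae that compare probabilities with each other. We show that the deterministic problem is $\EXP$-complete. We also show that one inequality of ordinary PCTL is enough for undecidability: for every rational $0<p<1$, synthesis for the fixed formula $\AG(\PP[\FF^\ell\Good]\geq p)$ is $\coRE$-complete if $\ell\geq3$, and decidable if $\ell\leq2$. For deterministic strategies, the same problem is in $\PTIME$ if $\ell\leq 2$, $\NP$-complete if $\ell=3$, and $\EXP$-complete if $\ell\geq4$.
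\end{abstract}

\section{Introduction}

In strategy synthesis, one looks for a way of controlling a Markov decision process (MDP) so that the induced Markov chain (MC) meets a specification. We consider the \emph{global window} specifications of Bordais, Busatto-Gaston, Guha and Raskin~\cite{BBGR22}, which constrain the next few steps after every history. The basic example is
\[
B_\ell^{\geq p}:=\AG\big(\PP[\FF^\ell\Good]\geq p\big).
\]
It says that, whatever has happened so far, a good state will be seen within $\ell$ steps with probability at least $p$. The logic of~\cite{BBGR22}, global window $L$-PCTL, goes well beyond this example. It has Boolean connectives, nested probabilistic operators, and linear inequalities between the probabilities of different events.

Two main results are proved in~\cite{BBGR22}. For deterministic strategies, synthesis is in $2\EXP$ and is $\EXP$-hard. For randomized strategies it is undecidable, and the proof uses equations between probabilities to pass counter values along a run. This leaves an exponential gap in the first case. In the second, it leaves the hope that simple specifications of ordinary PCTL remain decidable. We close the gap, and we show that the problem is undecidable even for $B_5^{\geq0.95}$, the opening example of~\cite{BBGR22}.

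\subparagraph*{Main technical contributions}
Our results are collected in Table~\ref{tbl}. We write \textsf{M} and \textsf{H} for memoryless and history-dependent strategies, and \textsf{D} and \textsf{R} for deterministic and randomized ones.

\begin{table}[t]
\caption{The complexity of synthesis. In (b) the formula is fixed, $p$ is any rational in $(0,1)$, and the only input is the MDP.}
\label{tbl}
\centering
(a) global window $L$-PCTL\\[3pt]
\begin{tabular}{r|c|c}
 & bounds in~\cite{BBGR22} & this paper\\\hline
\textsf{MD} & $\NP$-complete & \\
\textsf{HD} & in $2\EXP$, $\EXP$-hard & $\EXP$-complete (Thm.~\ref{thm:exp})\\
\textsf{MR} & in $\mathsf{PSPACE}$, \textsc{Sqrt-Sum}-hard & $\ER$-complete (Thm.~\ref{thm:mr})\\
\textsf{HR} & $\Sigma^1_1$-hard, using linear expressions & $\Sigma^1_1$-complete, also without them (Thm.~\ref{thm:sigma})
\end{tabular}\\[8pt]
(b) the formula $B_\ell^{\geq p}$\\[3pt]
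\begin{tabular}{r|c|c|c|l}
 & $\ell\leq2$ (Prop.~\ref{prop:short}) & $\ell=3$ & $\ell\geq4$ & \\\hline
\textsf{HD} & in $\PTIME$ & $\NP$-complete & $\EXP$-complete & Thm.~\ref{thm:hd}\\
\textsf{MR} & in $\ER$ & $\ER$-complete & $\ER$-complete & Thm.~\ref{thm:mr}\\
finite memory, \textsf{R} & in $\ER$ & $\RE$-complete & $\RE$-complete & Thm.~\ref{thm:fm}\\
\textsf{HR} & in $\ER$ & $\coRE$-complete & $\coRE$-complete & Thm.~\ref{thm:main}
\end{tabular}
\end{table}

Our first main result is an exponential-time algorithm for \textsf{HD} strategies and all of global window $L$-PCTL. The fixed point of~\cite{BBGR22} ranges over window strategies, each of which is an object of exponential size. Ours ranges over the values of the subformulae, which take only polynomially many bits.

The second is that \textsf{HR} synthesis for $B_\ell^{\geq p}$ is undecidable exactly when $\ell\geq3$, for every rational $p\in(0,1)$. The same holds with a strict threshold. The formula imposes a single lower bound, so it cannot state that a value is copied or that a choice is deterministic. We obtain both effects from convexity. The window carries a lower bound on a mean and an upper bound on a second moment, and together they leave no room for variance. With two targets the same argument works at window length $2$. This is optimal, since the whole logic is decidable at window length $1$.

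Two questions about the single formula are not settled here: the exact complexity of the decidable randomized case $\ell=2$, and the exact degree of undecidability for a strict threshold, where we prove $\coRE$-hardness only.

\subparagraph*{Related work}
PCTL synthesis was studied in~\cite{BGLBC04}, and shown highly undecidable in~\cite{BBFK06} with the help of unbounded operators. The closest work is~\cite{BBGR22}. From it we take the local equations for bounded operators, the storage of counters as products of prime powers, the zero test that divides out the other primes, and the use of a timer for $\Sigma^1_1$-hardness. We also use its $\coRE$ upper bound.

Chodil and Ku\v{c}era have since proved that PCTL satisfiability is undecidable~\cite{CK24,CK25}. For finite satisfiability, their result covers formulae $\Phi_1\wedge\AG\Phi_2$ in which $\Phi_1$ and $\Phi_2$ use only $\XX$ and $\FF^2$. They represent a counter by a pair of probabilities that is an extreme point of a convex set, so that it is not an average of other admissible pairs. We rely on this principle too. Their formula is built from the simulated machine and contains many probabilistic constraints. Ours is fixed and contains one, so the MDP itself has to enforce the convex set. Zero variance was used by Mannor and Tsitsiklis~\cite{MT11} to prove mean-variance optimization $\NP$-hard.

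Our algorithm is a type elimination in the style of Pratt~\cite{Pra79}. Ohlmann, Hamel-De le Court and Belardinelli~\cite{OHB25} also annotate states with values of subformulae. They treat a safety fragment of PCTL and obtain an infinite annotated MDP. Finally, $\ER$-completeness is known for related questions on parametric MCs~\cite{JKPW21} and on memoryless strategies~\cite{KT24}.

\section{Preliminaries}

An \emph{MDP} $\MDP$ has a finite set $S$ of states labelled by atomic propositions, an initial state $\sinit$, a finite non-empty set $A(s)$ of actions for each state, and rational transition probabilities $P(s,a,s')$ written in binary.\footnote{In~\cite{BBGR22} all states have the same actions. This can be arranged by repeating an action, which affects none of our arguments.} A \emph{history} is a finite path $h=s_0a_0s_1\cdots s_n$ with $s_0=\sinit$, and we set $\last(h)=s_n$. A \emph{strategy} $\sigma$ maps each history $h$ to a distribution on $A(\last(h))$. It is \emph{deterministic} if these are all Dirac distributions, and \emph{memoryless} if $\sigma(h)$ is determined by $\last(h)$. It has \emph{finite memory} if $\sigma(h)$ is determined by $\last(h)$ and the state of a deterministic finite automaton that reads $h$.

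A history is \emph{reachable} if it has positive probability under $\sigma$. The reachable histories are the states of the MC $\MDP[\sigma]$, in which $h$ moves to $has'$ with probability $\sigma(h)(a)P(\last(h),a,s')$. For a state $n$ of an MC and a function $f$ on states, $\EE_n[f]$ denotes the expected value of $f$ at the successor of $n$.

\begin{definition}[\cite{BBGR22}]
\emph{Window $L$-PCTL formulae} $\Phi$ and their path formulae $\varphi$ are given by
\begin{align*}
\Phi&::= a\mid\neg a\mid\Phi\wedge\Phi\mid\Phi\vee\Phi\mid\textstyle\sum_i c_i\PP[\varphi_i]\succcurlyeq c_0,\\
\varphi&::=\XX^\ell\Phi\mid\Phi\UU^\ell\Phi\mid\Phi\WW^\ell\Phi,
\end{align*}
where $a$ is an atomic proposition, ${\succcurlyeq}\in\{\geq,>\}$, the rationals $c_i$ are written in binary, and the horizons $\ell\in\mathbb N$ in unary. A \emph{global window formula} has the form $\AG\Phi$. It holds in $\MDP[\sigma]$ if $\Phi$ holds at every reachable history.
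\end{definition}

A path satisfies $\XX^\ell\Phi$ if $\Phi$ holds at position $\ell$. It satisfies $\Phi_1\UU^\ell\Phi_2$ if $\Phi_2$ holds at some position $j\leq\ell$ and $\Phi_1$ holds at all earlier ones. The operator $\WW^\ell$ also accepts the paths on which $\Phi_1$ holds at positions $0,\dots,\ell$. We write $\FF^\ell\Phi$ for $\top\UU^\ell\Phi$. The \emph{window length} of a formula is the largest sum of horizons along a branch of its syntax tree. A formula is \emph{flat} if $\PP$ is not nested, and \emph{non-strict} if $>$ does not occur.

\subparagraph*{Synthesis problems}
The \emph{synthesis problem} asks whether $\MDP[\sigma]\models\AG\Phi$ for some $\sigma$. Strategies are unrestricted unless we say otherwise. The class $\ER$ consists of the problems that reduce in polynomial time to the existential theory of the reals.

\begin{theorem}[\cite{BBGR22}]\label{thm:known}
Synthesis for flat, non-strict global window $L$-PCTL formulae is in $\coRE$.
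\end{theorem}

Throughout, $p\in(0,1)$ is rational, and $B_\ell^{\succcurlyeq p}:=\AG(\PP[\FF^\ell\Good]\succcurlyeq p)$ for $\ell\geq1$. Given a strategy, let $v_j(h)$ be the probability of $\FF^j\Good$ at $h$. It equals $1$ if $\last(h)$ is labelled $\Good$. Otherwise $v_0(h)=0$ and $v_{j+1}(h)=\EE_h[v_j]$.

\section{Algorithms for global window PCTL}\label{sec:algo}

Fix a window formula $\Phi$ whose horizons are at most $\ell_{\max}\geq1$. Let $\cl(\Phi)$ contain the state and path subformulae of $\Phi$, together with the formulae obtained from a path subformula by lowering its outermost horizon. This set has polynomial size.

\begin{definition}
A labelling of the states $n$ of an MC by maps $\tau_n:\cl(\Phi)\to[0,1]$ is \emph{consistent} if the following conditions hold at every $n$. State formulae take values in $\{0,1\}$. Literals are evaluated from the propositions of $n$, and $\wedge,\vee$ as $\min,\max$. The formula $\sum_i c_i\PP[\varphi_i]\succcurlyeq c_0$ has value $1$ iff $\sum_ic_i\tau_n(\varphi_i)\succcurlyeq c_0$. Finally, for $j\geq1$ and $\OO\in\{\UU,\WW\}$,
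\begin{gather*}
\tau_n(\XX^0\Psi)=\tau_n(\Psi),\qquad \tau_n(\XX^j\Psi)=\EE_n[\tau(\XX^{j-1}\Psi)],\\
\tau_n(\Psi_1\UU^0\Psi_2)=\tau_n(\Psi_2),\qquad\tau_n(\Psi_1\WW^0\Psi_2)=\max(\tau_n(\Psi_1),\tau_n(\Psi_2)),\\
\tau_n(\Psi_1\OO^j\Psi_2)=\tau_n(\Psi_2)+(1-\tau_n(\Psi_2))\,\tau_n(\Psi_1)\,\EE_n[\tau(\Psi_1\OO^{j-1}\Psi_2)].
\end{gather*}
\end{definition}

\begin{lemma}\label{lm:cons}
Every MC has exactly one consistent labelling. It gives the truth values of the state formulae and the probabilities of the path formulae. If all transition probabilities are multiples of $1/D$ for an integer $D$, then all values are multiples of $D^{-\ell_{\max}}$.
\end{lemma}
\begin{proof}
The true values are consistent, by conditioning on the first step. Order $\cl(\Phi)$ so that each formula comes after its proper subformulae and after its variants of smaller horizon. The conditions express the values of a formula through those of earlier formulae. Uniqueness follows by induction along this order, at all states simultaneously. Since state formulae take integer values, induction on $j$ shows that a path formula of horizon $j$ takes values in $D^{-j}\mathbb Z$.
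\end{proof}

\subparagraph*{Deterministic strategies}
Let $D$ be the least common denominator of the probabilities of $\MDP$. A \emph{type} is a map from $\cl(\Phi)$ to the multiples of $D^{-\ell_{\max}}$ in $[0,1]$. The number of types is $T=(D^{\ell_{\max}}+1)^{|\cl(\Phi)|}$, which is singly exponential in the size of the input.

\begin{theorem}\label{thm:exp}
Synthesis of deterministic strategies for global window $L$-PCTL formulae is $\EXP$-complete. On positive instances, $T$ memory states suffice.
\end{theorem}
\begin{proof}
Let $Z$ be a set of pairs $(s,\tau)$ of a state and a type. A \emph{witness} for $(s,\tau)$ in $Z$ consists of an action $a\in A(s)$ and a pair $(s',\tau_{s'})\in Z$ for each $s'$ with $P(s,a,s')>0$, such that $\tau$ meets the consistency conditions at $s$ with respect to the probabilities $P(s,a,s')$ and the types $\tau_{s'}$. Call $Z$ \emph{closed} if each of its pairs has $\tau(\Phi)=1$ and has a witness in $Z$. We claim that the instance is positive iff some closed set contains a pair $(\sinit,\tau)$.

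Suppose that a deterministic $\sigma$ satisfies $\AG\Phi$. The probabilities of $\MDP[\sigma]$ are multiples of $1/D$, so its consistent labelling consists of types by Lemma~\ref{lm:cons}. The pairs $(\last(h),\tau_h)$, for $h$ reachable, form a closed set.

Conversely, fix a witness for each pair of a closed set containing $(\sinit,\tau)$. Let $\sigma$ keep a type in memory, initially $\tau$. It plays the action of the current witness, and stores $\tau_{s'}$ on arrival in $s'$. The stored types form a consistent labelling of $\MDP[\sigma]$. By Lemma~\ref{lm:cons} they are the true values, so $\Phi$ holds at every reachable history.

To compute the greatest closed set, start from all pairs with $\tau(\Phi)=1$ and repeatedly delete a pair that has no witness. There are at most $|S|T$ deletions. If every action has at most $m$ successors, a pair has at most $|A(s)|T^m$ candidate witnesses. The running time is therefore polynomial in $|\MDP|$, $|\Phi|$ and $T^m$, and $m\leq|S|$. Hardness is proved in~\cite{BBGR22}, and is strengthened in Theorem~\ref{thm:hd}.
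\end{proof}

\subparagraph*{Memoryless strategies}
The first upper bound below is implicit in~\cite{BBGR22}.

\begin{proposition}\label{prop:mr}
For global window $L$-PCTL formulae, memoryless synthesis is in $\ER$, and finite-memory synthesis is in $\RE$.
\end{proposition}
\begin{proof}
Quantify existentially over a memoryless strategy, a consistent labelling of the MC that it induces on $S$, and a set of states. Require that this set contains $\sinit$, is closed under transitions of positive probability, and has $\tau_s(\Phi)=1$ at each of its states. This sentence has polynomial size and is correct by Lemma~\ref{lm:cons}. For finite memory, enumerate the automata and solve the memoryless problem on their products with $\MDP$.
\end{proof}

\subparagraph*{Short windows}
The next proposition covers the cases that lie below our hardness results.

\begin{proposition}\label{prop:short}
Let ${\succcurlyeq}\in\{\geq,>\}$.
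\begin{enumerate}
\item Synthesis for global window $L$-PCTL formulae of window length at most $1$ is in $\ER$.
\item For $\ell\leq2$, synthesis for $B_\ell^{\succcurlyeq p}$ is in $\ER$, and memoryless strategies suffice for $B_\ell^{\geq p}$.
\item Deterministic synthesis for $B_\ell^{\succcurlyeq p}$ is in $\PTIME$ for $\ell\leq2$, and in $\NP$ for $\ell=3$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:short}. The point is that for $\ell=2$ a history affects its ancestors only through the number $v_1$, which may as well be maximal. For $\ell=3$ there is a trade-off between $v_1$ and $v_2$, and Section~\ref{sec:undec} exploits it.

\subparagraph*{PCTL satisfiability}
An MC has \emph{granularity} $N$ if each of its probabilities is a fraction with denominator at most $N$. The following problem is solved in doubly exponential time in~\cite{BBGR22}.

\begin{corollary}
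Whether a global window $L$-PCTL formula $\AG\Phi$ has a model of granularity $N$ can be decided in time $2^{\mathrm{poly}(|\Phi|,N)}$.
\end{corollary}
\begin{proof}
We follow the reduction of~\cite{BBGR22}, noting that a state of such a model has at most $N$ successors. Let $\mathsf{AP}$ be the set of propositions of $\Phi$. Take the MDP on $2^{\mathsf{AP}}\times\{1,\dots,N\}$ whose actions are all distributions of granularity $N$. Its deterministic strategies, from arbitrary initial states, yield exactly the unfoldings of the MCs of granularity $N$. It has size $2^{\mathrm{poly}(|\Phi|,N)}$, and the algorithm of Theorem~\ref{thm:exp} runs on it with $D\leq N!$ and $m\leq N$.
\end{proof}

\section{Undecidability}\label{sec:undec}

We pass through an intermediate problem, in which every node of a tree promises some numbers and its children have to back them on average.

\begin{definition}[Promise systems]
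A \emph{promise system} of dimension $d$ has a finite set $Q$ of locations, one of which is initial. Each $q\in Q$ has a finite non-empty set $\Opt(q)$ of rational distributions on $Q$, called \emph{options}, and affine functions $f_{q,1},\dots,f_{q,d}:\mathbb R\to\mathbb R$ with rational coefficients.

A \emph{solution} is an MC in the shape of a finitely branching tree, whose nodes $n$ carry a location $q(n)$ and \emph{promises} $z_1(n),\dots,z_d(n)\in[0,1]$. The root carries the initial location. At each node $n$, the distribution of the next location is a convex combination of $\Opt(q(n))$, and
\begin{equation}\label{eq:promise}
\EE_n[z_i]\geq f_{q(n),i}(z_i(n))\qquad\text{for }1\leq i\leq d.
\end{equation}
The solution is \emph{strict} if all these inequalities are strict. It is \emph{pure} if each node $n$ follows a single option $\mu_n$ and has one child for each location in the support of $\mu_n$.
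\end{definition}

The dimension can always be increased, by adding coordinates with $f_{q,i}=-1$ and promise~$0$.

\subparagraph*{From promise systems to MDPs}
All our MDPs use \emph{countdown states} $g_0,\dots,g_\ell$. The state $g_0$ is absorbing and is the only one labelled $\Good$. For $j\geq1$, the state $g_j$ moves to $g_{j-1}$ with probability $1$. Thus $v_\ell=1$ in every countdown state, and a transition to $g_j$ leads to $\Good$ in exactly $j+1$ steps. We fix $\alpha=\frac12\min(p,1-p)$.

\begin{lemma}\label{lm:serial}
Let $\ell=d+1\geq2$. From a promise system of dimension $d$ one can compute an MDP with the following properties.
\begin{enumerate}
\item If some strategy satisfies $B_\ell^{\geq p}$, then the system has a solution.
\item If the system has a pure solution, then some strategy satisfies $B_\ell^{\geq p}$. If this solution is strict, then the strategy satisfies $B_\ell^{>p}$.
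\end{enumerate}
\end{lemma}
\begin{proof}
Let $K$ be the largest value of $|f_{q,i}(b)|$ over all $q$, $i$ and $b\in\{0,1\}$. Put
\begin{equation}\label{eq:const}
\eta=\frac{\alpha}{d+K},\qquad
\beta_{q,i}(z)=p-\eta(1+\alpha+\dots+\alpha^{d-1})-\eta\alpha^df_{q,i}(z).
\end{equation}
The MDP has the countdown states and \emph{main states} $(q,i)$, for $q\in Q$ and $1\leq i\leq d$. It starts in $(q_0,1)$, where $q_0$ is the initial location. An action at $(q,i)$ is a bit $b$, together with an option $\mu\in\Opt(q)$ if $i=d$. With probability $\alpha$ the play \emph{advances}: it moves to $(q,i+1)$ if $i<d$, and to $(q',1)$ with $q'$ drawn from $\mu$ if $i=d$. The other transitions are as follows, where the two middle entries are added if $d=1$.
\[
\begin{array}{c|cccc}
\text{target}&g_0&g_1&g_d&g_{d+1}\\\hline
\text{probability}&\eta b&\eta(1-b)&\beta_{q,i}(b)&\text{the remainder}
\end{array}
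\]
This is a distribution, since $\beta_{q,i}(b)\geq p-\alpha>0$ and $\alpha+\eta+\beta_{q,i}(b)\leq p+2\alpha\leq1$.

Fix a strategy and a reachable history $h$ that ends in $(q,i)$. Let $h'$ be its random successor conditioned on advancing. Every action advances with the same probability, so this conditioning does not bias the action. Let $Z_0(h)$ be the probability of playing $b=1$ at $h$, and let $Z_{j+1}(h)=\EE[Z_j(h')]$. Then $v_1(h)=\eta Z_0(h)$, and
\begin{align*}
v_j(h)&=\eta+\alpha\,\EE[v_{j-1}(h')]\qquad\text{for }2\leq j\leq d,\\
v_{d+1}(h)&=\eta+\alpha\,\EE[v_d(h')]+\beta_{q,i}(Z_0(h)).
\end{align*}
By induction, $v_j(h)=\eta\sum_{t=0}^{j-2}\alpha^t+\eta\alpha^{j-1}Z_{j-1}(h)$ for $1\leq j\leq d$. Hence
\begin{equation}\label{eq:key}
v_\ell(h)=p+\eta\alpha^d\big(Z_d(h)-f_{q,i}(Z_0(h))\big).
\end{equation}

Suppose that the strategy satisfies $B_\ell^{\geq p}$. Take as nodes the reachable histories that end in a state $(q,1)$. The children of a node are obtained by conditioning on $d$ advances, so the next location follows a convex combination of options. Set $z_i(n)=Z_{i-1}(n)$. By~\eqref{eq:key}, we have $Z_d(h)\geq f_{q,i}(Z_0(h))$ at every $h$ obtained from $n$ by $i-1$ advances. As $f_{q,i}$ is affine, averaging over these $h$ gives $Z_{d+i-1}(n)\geq f_{q,i}(z_i(n))$. The left-hand side is $\EE_n[z_i]$, so we have a solution.

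Conversely, take a pure solution. A history $h$ that follows its options and ends in $(q,i)$ determines a node $n$ through its sequence of locations. Play $b=1$ with probability $z_i(n)$, and play $\mu_n$ if $i=d$. Then $Z_0(h)=z_i(n)$ and $Z_d(h)=\EE_n[z_i]$, and~\eqref{eq:key} gives both claims.
\end{proof}

With several targets, all coordinates can be handled in the same step. Let $\Psi_d:=\bigwedge_{i=1}^d\PP[\FF^2\Good_i]\geq p$.

\begin{lemma}\label{lm:parallel}
From a promise system of dimension $d$ one can compute an MDP, with the locations among its states, in which every strategy satisfying $\AG\Psi_d$ yields a solution, and every pure solution yields such a strategy. In both directions, $\PP[\XX\Good_i]$ is a fixed positive multiple of $z_i$ at the histories that end in a location.
\end{lemma}
\begin{proof}
Put $\eta=\alpha/(1+K)$ and $\beta_{q,i}(z)=p-\eta-\eta\alpha f_{q,i}(z)$. An action at $q$ consists of an option $\mu$ and bits $b_1,\dots,b_d$. With probability $\alpha$ the play follows $\mu$. Otherwise it enters a tuple in $\{g_0,g_1,g_2\}^d$. The components of the tuple count down together, and $\Good_i$ holds when component $i$ is $g_0$. Given that a tuple is entered, its components are independent. They are drawn so that component $i$ is $g_0$ with overall probability $\eta b_i$, and $g_1$ with overall probability $\eta(1-b_i)+\beta_{q,i}(b_i)$.

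For $h$ ending in $q$, let $z_i(h)$ be the probability of playing $b_i=1$, and let $h'$ be as before. At $h$ we have $\PP[\XX\Good_i]=\eta z_i(h)$ and $\PP[\FF^2\Good_i]=p+\eta\alpha(\EE[z_i(h')]-f_{q,i}(z_i(h)))$. So $\Psi_d$ states exactly~\eqref{eq:promise} at these histories, and it always holds in the tuples.
\end{proof}

\subparagraph*{Counter machines as games}
An \emph{alternating counter machine} $\CM$ has counters $c_1,\dots,c_m$, initially zero, and finitely many instructions, the first of which is called $\lstart$. An instruction is an increment, a zero test that decrements the counter if it is positive, an existential or a universal choice between two instructions, or $\mathsf{halt}$. An increment has one outgoing \emph{edge}, and a test or a choice has two. The machine is \emph{safe} if the existential choices can be resolved so that $\mathsf{halt}$ is never reached, whatever the universal choices are. Safety is $\coRE$-hard already for machines without choices~\cite{Min67}.

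Let $\pi_1<\dots<\pi_m$ be the first $m$ primes, and put $R=\pi_m$ and $\varepsilon=1/(4R^2)$. We encode the counters by $\theta=\prod_j\pi_j^{-c_j}$. The \emph{rate} $r_e$ of an edge $e$ is $1/\pi_j$ if $e$ increments $c_j$, is $\pi_j$ if $e$ decrements $c_j$, and is $1$ otherwise. The set $J_e$ contains all $m$ primes, except that $\pi_j$ is left out when $e$ is the branch $c_j=0$ of a test.

The following table defines locations with their rates, options and weights. Here $J$ ranges over the sets $J_e$, and a location also stands for its Dirac distribution.
\begin{center}
\begin{tabular}{l|c|l|c}
location $q$ & $r_q$ & $\Opt(q)$ & $w(q)$\\\hline
universal choice & $1$ & the uniform distribution on its two edges & $4R^2$\\
$\mathsf{halt}$ & $2$ & $\mathsf{halt}$ & $1$\\
any other instruction & $1$ & each of its edges & $4R^2$\\
edge $e$ with target $k$ & $r_e$ & $\varepsilon\cdot k+(1-\varepsilon)\cdot\ltest_{J_e}$ & $3R^2$\\
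$\ltest_J$ & $1$ & $\lexit$, and $\lmul_{J,\pi}$ for each $\pi\in J$ & $2$\\
$\lmul_{J,\pi}$ & $\pi$ & $\ltest_J$ & $1$\\
$\lexit$ & $1$ & $\lexit$ & $0$
\end{tabular}
\end{center}
The weights are chosen so that
\begin{equation}\label{eq:weight}
\textstyle\sum_{q'}\mu(q')w(q')<r_q^2\,w(q)\qquad\text{for all }q\neq\lexit\text{ and }\mu\in\Opt(q).
\end{equation}
For an edge, the left-hand side is less than $3$ and the right-hand side is at least $3$. The other rows are immediate.

Two players, Controller and Opponent, move between configurations $(q,\theta)$ with $\theta>0$. Controller picks $\mu\in\Opt(q)$, Opponent picks $q'$ in the support of $\mu$, and the play continues from $(q',r_q\theta)$. A configuration is \emph{bad} if $\theta>1$, or if $q=\lexit$ and $\theta\neq1$. It is \emph{winning} if Controller can avoid bad configurations forever from it, and \emph{losing} otherwise. Since the game is finitely branching, from each losing configuration Opponent can force a bad one within a bounded number of moves. The least such number is the \emph{rank} of the configuration.

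\begin{lemma}\label{lm:game}
Let $\theta$ encode a valuation of the counters. Then $(\mathsf{halt},\theta)$ is losing, and so is $(e,\theta)$ if $e$ is the wrong branch of a test. Moreover, $(\lstart,1)$ is winning iff $\CM$ is safe.
\end{lemma}
\begin{proof}
At $\mathsf{halt}$ the value doubles forever. Each round through $\lmul_{J,\pi}$ at least doubles it, so from $(\ltest_J,\theta')$ Controller has to exit eventually, with value $1$. She can do so iff $1/\theta'$ is a product of primes of $J$, with repetitions allowed. Now $1/(r_e\theta)$ is a product of primes of $J_e$ iff $e$ is enabled, and in that case $r_e\theta$ encodes the updated counters. So Opponent can punish a wrong branch by moving to $\ltest_{J_e}$, and loses by doing so after an enabled edge. The remaining plays are the runs of $\CM$.
\end{proof}

\subparagraph*{Two moments}
For $\lambda\in\{0,\frac12\}$ we define a promise system $\Sys_\lambda(\CM)$ of dimension $2$. It has the locations and options of the game, and an initial location $\linit$ with the single option $\lambda\cdot\linit+(1-\lambda)\cdot\lstart$. The loop on $\linit$ is needed only for strict thresholds. In the coordinates $x=z_1\in[0,1]$ and $y=2-2z_2\in[0,2]$, the constraints are
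\[
\begin{array}{lll}
\text{at }\linit: & \EE_n[x]\geq\lambda x(n)+1-\lambda,\quad & \EE_n[y]\leq\lambda y(n)+1-\lambda,\\
\text{at }\lexit: & \EE_n[x]\geq x(n), & \EE_n[y]\leq2y(n)-1,\\
\text{at any other }q:\quad & \EE_n[x]\geq r_q\,x(n), & \EE_n[y]\leq r_q^2\,y(n).
\end{array}
\]
They have the form~\eqref{eq:promise}. For $\lambda=\frac12$, every $f_{q,i}$ has positive slope.

\begin{lemma}\label{lm:complete}
Every winning strategy of Controller from $(\lstart,1)$ yields a pure solution of $\Sys_\lambda(\CM)$ in which a node representing $(q,\theta)$ has $(x,y)=(\theta,\theta^2)$. For $\lambda=\frac12$ it also yields a strict pure solution.
\end{lemma}
\begin{proof}
Put $(x,y)=(1,1)$ at $\linit$, and unfold the strategy below each $\lstart$ child of an $\linit$ node. No configuration is bad, so the promises are in range and all constraints hold with equality.

Let $\lambda=\frac12$, and let $k>0$ be the least slope. The promises $z_1=\theta$ and $z_2=1-\theta^2/2$ are positive, and there are finitely many nodes at each depth. So we can choose numbers $\delta_t>0$, each smaller than all promises at depth $t$, with $\delta_{t+1}<k\delta_t$. Subtract $\delta_t$ from the promises at depth $t$. The left-hand side of~\eqref{eq:promise} drops by $\delta_{t+1}$, and the right-hand side drops by at least $k\delta_t$.
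\end{proof}

The converse is the core of the reduction. A solution may mix options, and may spread a promise unevenly over the children of a node. We show that neither helps.

\begin{lemma}\label{lm:sound}
If $\Sys_\lambda(\CM)$ has a solution, then $\CM$ is safe. Moreover, in a solution of $\Sys_0(\CM)$, every path of instruction and edge nodes from a child of the root follows a run of $\CM$ and can be extended to an infinite such path. Along it, $x$ encodes the counters.
\end{lemma}
\begin{proof}
Call $n$ a \emph{game node} if $q(n)\neq\linit$. The children of a game node are game nodes.

\emph{Step 1: $y\geq x^2$ at all game nodes.} If there are $\lexit$ nodes, the infimum $I$ of $y$ over them satisfies $I\leq2I-1$. Hence $y\geq1\geq x^2$ at these nodes. All other weights are positive and $x^2-y\leq1$, so there is a least $C\geq0$ such that $x(n)^2-y(n)\leq Cw(q(n))$ at all game nodes. Choose $\gamma\in(0,1)$ such that~\eqref{eq:weight} remains true when its right-hand side is multiplied by $\gamma$. At a game node $n$ with location $q\neq\lexit$, the constraints and Jensen's inequality give
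\[
r_q^2\big(x(n)^2-y(n)\big)\leq\EE_n[x]^2-\EE_n[y]\leq\EE_n[x^2-y]\leq\gamma C\,r_q^2\,w(q).
\]
So $\gamma C$ has the property that defines $C$, and therefore $C=0$.

\emph{Step 2: the defect.} For $\theta>0$ put $\Delta_\theta(n)=y(n)-2\theta x(n)+\theta^2$. By Step~1 and the constraints,
\begin{align}
\Delta_\theta(n)&\geq(x(n)-\theta)^2&&\text{at all game nodes,}\label{eq:pos}\\
r_q^2\,\Delta_\theta(n)&\geq\EE_n[\Delta_{r_q\theta}]&&\text{at game nodes with location }q\neq\lexit.\label{eq:super}
\end{align}

\emph{Step 3: if $(q,\theta)$ is losing, there is $\delta>0$ such that $\Delta_\theta\geq\delta$ at all nodes with location $q$.} We use induction on the rank. If $\theta>1$, then~\eqref{eq:pos} and $x\leq1$ give $\Delta_\theta\geq(\theta-1)^2$. If $q=\lexit$ and $\theta\neq1$, the same bound follows from $y\geq1$ and $x\leq1$.

If the rank is positive, then $q\neq\lexit$. Each option $\mu$ has in its support a location $q_\mu$ such that $(q_\mu,r_q\theta)$ has smaller rank. Let $\delta_\mu$ be the bound for that configuration. At a node $n$ with location $q$, some option has coefficient at least $1/|\Opt(q)|$ in the convex combination. By~\eqref{eq:pos} and~\eqref{eq:super},
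\[
\Delta_\theta(n)\geq\frac{\min_\mu\mu(q_\mu)\delta_\mu}{r_q^2\,|\Opt(q)|}>0.
\]

\emph{Step 4: conclusion.} The constraints at an $\linit$ node $n$ give $\lambda\Delta_1(n)\geq\EE_n[\Delta_1]$. Suppose that $(\lstart,1)$ is losing, with bound $\delta$. Let $I'$ be the infimum of the bounded function $\Delta_1$ over the $\linit$ nodes. Then $\lambda I'\geq\lambda I'+(1-\lambda)\delta$, a contradiction. So $\CM$ is safe by Lemma~\ref{lm:game}.

Now let $\lambda=0$. The expectation of $\Delta_1$ over the children of the root is at most $0$, so $\Delta_1$ vanishes at each of them by~\eqref{eq:pos}. Follow a path of instruction and edge nodes from such a child, and let $(q,\theta)$ be the configuration reached at a node $n$. By~\eqref{eq:pos}, \eqref{eq:super} and induction, $\Delta_\theta(n)=0$. Thus $x(n)=\theta$, and $(q,\theta)$ is winning by Step~3. By Lemma~\ref{lm:game}, the path meets neither a wrong branch nor $\mathsf{halt}$. It can always be extended, because an instruction node other than $\mathsf{halt}$ has an edge child, and an edge node has an instruction child.
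\end{proof}

We can now prove our second main result.

\begin{theorem}\label{thm:main}
Let $p\in(0,1)$ be rational. For every $\ell\geq3$, synthesis for the fixed formula $B_\ell^{\geq p}$ is $\coRE$-complete, and synthesis for $B_\ell^{>p}$ is $\coRE$-hard. For $\ell\leq2$, both problems are decidable.
\end{theorem}
\begin{proof}
For $\ell\geq3$, pad $\Sys_{1/2}(\CM)$ to dimension $\ell-1$ and apply Lemma~\ref{lm:serial}. If $\CM$ is safe, Lemmas~\ref{lm:game} and~\ref{lm:complete} give a strict pure solution, so some strategy satisfies both formulae. If some strategy satisfies either formula, then the system has a solution, and $\CM$ is safe by Lemma~\ref{lm:sound}. The upper bounds are Theorem~\ref{thm:known} and Proposition~\ref{prop:short}.
\end{proof}

Using Lemma~\ref{lm:parallel} in place of Lemma~\ref{lm:serial}, we reach the least window length that Proposition~\ref{prop:short} allows.

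\begin{corollary}
Synthesis for the fixed formula $\AG(\PP[\FF^2\Good_1]\geq p\wedge\PP[\FF^2\Good_2]\geq p)$ is $\coRE$-complete.
\end{corollary}

Restricting the strategies to finite memory does not restore decidability.

\begin{theorem}\label{thm:fm}
For every $\ell\geq3$, finite-memory synthesis for $B_\ell^{\geq p}$ is $\RE$-complete.
\end{theorem}
\begin{proof}
Membership is Proposition~\ref{prop:mr}. Given a machine without choices, let $\CM$ simulate it, increment a fresh counter after each simulated step, and enter an idle loop instead of halting. Then $\CM$ is safe, and its counters are bounded iff the given machine halts. Apply Lemma~\ref{lm:serial} to $\Sys_0(\CM)$, padded to dimension $\ell-1$.

If the counters are bounded, Controller has a winning strategy that depends only on the current configuration and visits finitely many configurations. The resulting strategy of the MDP only has to store that configuration. Conversely, under a finite-memory strategy, $x=Z_0$ takes finitely many values. If this strategy satisfies the formula, then the counters are bounded by Lemma~\ref{lm:sound}.
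\end{proof}

Finally, high undecidability does not need linear expressions either.

\begin{theorem}\label{thm:sigma}
Synthesis for global window $L$-PCTL formulae is $\Sigma^1_1$-complete. It is $\Sigma^1_1$-hard for the fixed flat PCTL formula $\AG\big(\Psi_3\wedge(\mathsf{Live}\Rightarrow\PP[\XX\Good_3]>0)\big)$, of window length $2$.
\end{theorem}
\begin{proof}
A strategy is a countable family of reals, and satisfaction of $\AG\Phi$ is arithmetical in a code for this family. This gives membership. For machines without universal choices, it is $\Sigma^1_1$-hard to decide whether some run visits $\lstart$ infinitely often~\cite{AH94}. Add to $\Sys_0(\CM)$ a third coordinate, with $f_{\lstart,3}=0$ and $f_{q,3}(z)=2z$ for $q\neq\lstart$. Apply Lemma~\ref{lm:parallel}, and label the instructions by $\mathsf{Live}$. The last conjunct then says that $z_3>0$ at instruction nodes.

Take a solution with this property, and an instruction node $n$. The subtree of $n$ contains a $\lstart$ node. Otherwise the expectation of $z_3$ at depth $t$ below $n$ would be at least $2^tz_3(n)$ for all $t$, although $z_3\leq1$. Every $\lstart$ node has an instruction node strictly below it, so some path visits $\lstart$ infinitely often. This path never enters a location $\ltest_J$, from which no instruction is reachable. By Lemma~\ref{lm:sound} it follows a run of $\CM$.

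Conversely, let Controller follow a run that visits $\lstart$ infinitely often, and take the pure solution of Lemma~\ref{lm:complete}. Its instruction and edge nodes form a single path, whose transitions have probability at least $\varepsilon$. On this path set $z_3=(\varepsilon/2)^t$, where $t\geq0$ is the distance to the next $\lstart$ node. Set $z_3=0$ elsewhere. When $t>0$ we have $\EE_n[z_3]\geq\varepsilon(\varepsilon/2)^{t-1}=2z_3(n)$, so all constraints hold.
\end{proof}

\section{Lower bounds for restricted strategies}\label{sec:lower}

In this section we show that the single formula is also as hard as the whole logic for deterministic and for memoryless strategies.

\subparagraph*{Deterministic strategies}
A deterministic strategy cannot state a promise by tossing a coin. It can instead write the promise in binary across several successor states, which uses up one step of the window.

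\begin{theorem}\label{thm:hd}
Let ${\succcurlyeq}\in\{\geq,>\}$. Deterministic synthesis for the fixed formula $B_\ell^{\succcurlyeq p}$ is in $\PTIME$ for $\ell\leq2$, $\NP$-complete for $\ell=3$, and $\EXP$-complete for every $\ell\geq4$.
\end{theorem}
\begin{proof}
The upper bounds are Proposition~\ref{prop:short} and Theorem~\ref{thm:exp}. We first prove the lower bounds for~$\geq$.

\emph{The case $\ell\geq4$.} Safety is $\EXP$-hard for alternating counter machines whose counters never exceed $1$. Indeed, such a machine can simulate a terminating alternating Turing machine in polynomial space~\cite{CKS81}, halting on rejection and looping on acceptance. Given such a $\CM$, pad $\Sys_0(\CM)$ to dimension $d=\ell-2$. This system has polynomial size. Put $N=2(\pi_1\cdots\pi_m)^2$, which has polynomially many bits. In the solution of Lemma~\ref{lm:complete}, $1/\theta$ always divides $\pi_1\cdots\pi_m$, so all promises are multiples of $1/N$. Let $2^t\leq N<2^{t+1}$, and let $n_0,\dots,n_t$ be the numbers $1,2,\dots,2^{t-1},N-2^t+1$. Their total is $N$, and their subset sums are exactly $0,\dots,N$.

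We modify the MDP of Lemma~\ref{lm:serial}, keeping the constants~\eqref{eq:const}. No bit is chosen at a main state $(q,i)$. From there the play advances with probability $\alpha$, enters a \emph{side state} $(q,i,j)$ with probability $\alpha n_j/N$ for each $j$, and enters $g_{\ell-1}$ with probability $(1-\alpha)p$. The remainder, which is at least $\alpha p$, goes to $g_\ell$. At a side state the strategy picks a bit $b$. The play then moves to $g_0$, $g_1$ and $g_d$ with probabilities $\eta b$, $\eta(1-b)$ and $\beta_{q,i}(b)$, and otherwise to $g_{d+1}$. Side states thus have $v_\ell=1$.

For $h$ ending in $(q,i)$, now let $Z_0(h)=\sum_jn_jb_j/N$, where $b_j$ is the bit played if side state $j$ is entered next. Define $h'$ and $Z_1,Z_2,\dots$ as before. Then $v_1(h)=0$, $v_2(h)=\alpha\eta Z_0(h)$, and
\begin{align*}
v_j(h)&=\alpha\eta+\alpha\,\EE[v_{j-1}(h')]\qquad\text{for }3\leq j<\ell,\\
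v_\ell(h)&=\alpha\eta+\alpha\,\EE[v_{\ell-1}(h')]+\alpha\beta_{q,i}(Z_0(h))+(1-\alpha)p.
\end{align*}
Solving this recurrence gives $v_\ell(h)=p+\eta\alpha^{d+1}\big(Z_d(h)-f_{q,i}(Z_0(h))\big)$. As in Lemma~\ref{lm:serial}, a deterministic strategy satisfying $B_\ell^{\geq p}$ yields a solution. Conversely, a pure solution whose promises are multiples of $1/N$ yields such a strategy. By Lemmas~\ref{lm:game}--\ref{lm:sound}, the instance is positive iff $\CM$ is safe.

\emph{The case $\ell=3$.} We reduce from \textsc{Subset-Sum}, with positive rational weights $w_1,\dots,w_n$ of total $1$ and a target $t\in[0,1]$. A \emph{bit state} has two actions. Action $1$ leads to $g_0$ or $g_2$ with probability $\frac12$ each, and action $0$ leads to $g_1$. Playing $b$ there gives $(v_1,v_2,v_3)=(b/2,\,1-b/2,\,1)$.

The initial state moves to a state $s$ with probability $\alpha$, and to $g_2$ with probability $p-\alpha^2t/2$. The state $s$ moves to the $j$-th of $n$ bit states with probability $\alpha w_j$, and to $g_2$ with probability $p-\alpha(1-t/2)$. In both cases the positive remainder goes to $g_3$. Let $z=\sum_jw_jb_j$. Then $v_3$ equals $p+\alpha^2(z-t)/2$ at the initial state, and $p+\alpha(t-z)/2$ at $s$. So the formula holds iff $z=t$.

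\emph{Strict thresholds.} In either MDP, let $D$ be a common denominator of $p$ and the transition probabilities. Under a deterministic strategy, $v_\ell$ is a multiple of $D^{-\ell}$. In every action that can lead to $g_\ell$, move probability $D^{-\ell}$ from $g_\ell$ to $g_{\ell-1}$. This changes no $v_j$ with $j<\ell$. It raises $v_\ell$ by exactly $D^{-\ell}$ at the modified states, and all other states have $v_\ell=1$. So a deterministic strategy satisfies $B_\ell^{>p}$ in the new MDP iff it satisfies $B_\ell^{\geq p}$ in the old one.
\end{proof}

\subparagraph*{Memoryless strategies}
Under a memoryless strategy, a bit state holds a single real variable, which many constraints can read. Appendix~\ref{app:mr} turns this into a reduction that matches Proposition~\ref{prop:mr}.

\begin{theorem}\label{thm:mr}
Memoryless synthesis for global window $L$-PCTL formulae is $\ER$-complete. It is $\ER$-hard for each fixed formula $B_\ell^{\geq p}$ with $\ell\geq3$.
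\end{theorem}

\appendix

\section{Proofs of Section~\ref{sec:algo}}\label{app:short}

\begin{proof}[Proof of Proposition~\ref{prop:short}]
\emph{Item 1.} At window length at most $1$, the truth of $\Phi$ at $h$ depends only on $\last(h)$ and $\sigma(h)$. Suppose that $\sigma$ satisfies $\AG\Phi$. For each state $s$ that it reaches, pick a reachable history $h_s$ ending in $s$. The memoryless strategy $s\mapsto\sigma(h_s)$ stays among these states and satisfies $\AG\Phi$. Proposition~\ref{prop:mr} applies.

\emph{Item 2.} For $\ell\leq2$ we have $v_{\ell-1}(h)=u(\last(h),\sigma(h))$, where each $u(s,\cdot)$ is an affine function with values in $[0,1]$. For a distribution $\nu$ on $A(s)$ and a vector $x$ indexed by states, put $E_x(s,\nu)=\sum_{a,s'}\nu(a)P(s,a,s')x_{s'}$. We claim that the instance is positive iff there are a set $W\ni\sinit$ and distributions $\nu_s,\nu'_s$ for $s\in W$, all leading only to states of $W$, such that, with $x_s=u(s,\nu_s)$,
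\[
E_x(s,\nu_s)\geq p\quad\text{and}\quad E_x(s,\nu'_s)\succcurlyeq p\qquad\text{for all }s\in W\text{ not labelled }\Good.
\]
This condition is an existential sentence of polynomial size.

Suppose that $\sigma$ satisfies the formula. Let $W$ be the set of states that it reaches, and let $x_s$ be the supremum of $v_{\ell-1}(h)$ over the reachable $h$ ending in $s$. If $s$ is not labelled $\Good$, each such $h$ has $E_x(s,\sigma(h))\geq v_\ell(h)\succcurlyeq p$. Take for $\nu'_s$ any of the distributions $\sigma(h)$. Take for $\nu_s$ a limit point of them along a sequence of histories on which $v_{\ell-1}$ tends to $x_s$. The condition follows by continuity.

Conversely, if the condition holds, then the memoryless strategy $s\mapsto\nu_s$ satisfies $B_\ell^{\geq p}$. For a strict threshold, choose $\kappa\in(0,1]$ with $E_x(s,\nu'_s)\geq p+\kappa$ for all $s\in W$ not labelled $\Good$. Put $\epsilon_t=(\kappa/2)^t$, and play $(1-\epsilon_t)\nu_s+\epsilon_t\nu'_s$ in state $s$ at time $t$. At time $t+1$ we have $v_{\ell-1}\geq x_{s'}-\epsilon_{t+1}$ in state $s'$. Hence at time $t$, outside $\Good$, we have $v_\ell\geq p+\kappa\epsilon_t-\epsilon_{t+1}>p$.

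\emph{Item 3.} Let $\ell\leq2$. Call a set $Z$ of state-action pairs closed if two conditions hold for each $(s,a)\in Z$. First, every successor of $(s,a)$ occurs in a pair of $Z$. Second, either $s$ is labelled $\Good$, or
\[
\sum_{s':\,P(s,a,s')>0}P(s,a,s')\max_{a':\,(s',a')\in Z}u(s',a')\succcurlyeq p.
\]
The pairs used by a deterministic strategy that satisfies the formula form a closed set in which $\sinit$ occurs. Conversely, given such a set, a strategy satisfies the formula by always playing an action of $Z$ that maximizes $u$. The greatest closed set is found in polynomial time by deleting the pairs that violate a condition.

Let $\ell=3$, and let a deterministic $\sigma$ satisfy the formula. For each pair $(s,a)$ that it uses, choose a reachable history $h_{s,a}$ that maximizes $v_2$ among those that end in $s$ and at which $a$ is played. The maximum $V(s,a)$ exists because $v_2$ takes finitely many values. Let $\sigma'$ start like $\sigma$, and play $\sigma(h_{s,a}as')$ after each transition $(s,a,s')$. It uses only pairs that $\sigma$ uses. Since $v_2$ depends only on the next two decisions, $\sigma'$ has $v_2=V(s,a)$ whenever it plays $a$ in $s$. If $s$ is not labelled $\Good$, its value of $v_3$ there is
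\[
\sum_{s'}P(s,a,s')\,V\big(s',\sigma(h_{s,a}as')\big)\geq v_3(h_{s,a})\succcurlyeq p,
\]
where $v_3(h_{s,a})$ refers to $\sigma$. So it is enough to remember the last transition. Such a strategy can be guessed and checked in polynomial time.
\end{proof}

\section{Complements of Section~\ref{sec:lower}}\label{app:mr}

\begin{proof}[Proof of Theorem~\ref{thm:mr}]
Membership is Proposition~\ref{prop:mr}. It is $\ER$-hard to decide whether a system of equations of the forms $x=1$, $x+y=z$ and $xy=1$ has a solution with all variables in $[\frac12,2]$~\cite{AAM22}. Halve the variables. Replace each resulting equation $xy=\frac14$ by $xy\geq\frac14$ and $\bar xy\geq y-\frac14$, with a new variable $\bar x=1-x$. We obtain a system over $[0,1]$ with constraints $L\geq0$ and $xy\geq L$, where $L$ ranges over affine expressions. Replace each constraint $xy\geq L$ by $y-t\geq0$ and $tx\geq L$, with a fresh \emph{auxiliary} variable $t\in[0,1]$. This preserves solvability, as one may take $t=y$.

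Under a memoryless strategy, $v_j$ depends only on the current state. Each non-auxiliary variable $x$ is the probability of action $1$ in a bit state $s_x$, as defined in the proof of Theorem~\ref{thm:hd}. Each auxiliary variable $t$, occurring in the product $tx$, is the probability of action $1$ in a state $s_t$. There, action $0$ leads to $g_0$ or $g_2$ with probability $\frac12$ each. Action $1$ leads to $g_1$ with probability $\frac12$, to $s_x$ with probability $\alpha$, and otherwise to $g_2$. All these states have $v_\ell\geq1-\alpha>p$, and
\[
x=2v_1(s_x),\quad -x=2v_2(s_x)-2,\quad -t=2v_1(s_t)-1,\quad tx=(2v_2(s_t)-1)/\alpha.
\]
Every constraint can therefore be written as $\sum_ka_kv_{j_k}(s_k)\geq c$, with $a_k\geq0$ and $j_k\in\{1,2\}$.

A \emph{delay} of a state $s$ is a new state $s'$ that moves to $s$ with probability $\alpha$, and otherwise to $g_{\ell-1}$. It has $v_\ell(s')\geq1-\alpha$, and $v_j(s')=\alpha v_{j-1}(s)$ for $1\leq j<\ell$. Delay $s_k$ exactly $\ell-1-j_k\geq0$ times, and call the result $s'_k$. After scaling by a positive rational, the constraint reads $\sum_ka'_kv_{\ell-1}(s'_k)\geq c'$, with $a'_k\geq0$ and $\sum_ka'_k+|c'|\leq\alpha$. Add a state that moves to each $s'_k$ with probability $a'_k$, to $g_{\ell-1}$ with probability $p-c'$, and otherwise to $g_\ell$. This state has $v_\ell\geq p$ iff the constraint holds.

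Finally, the initial state moves to $g_0$ with probability $1-\alpha$, and spreads the remainder uniformly over the states of the constraints. The MDP has polynomial size, and a memoryless strategy satisfies $B_\ell^{\geq p}$ iff it describes a solution of the system.
\end{proof}

\end{document}
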